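\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\dO{{\partial\Omega}}
\def\<{\langle}
\def\>{\rangle}
\def\curl{\operatorname{curl}}
\def\Tr{\operatorname{Tr}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sublinear bounds for the attractor dimension]{Vorticity production at the wall and sublinear bounds for the dimension of 2D Navier--Stokes attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the 2D Navier--Stokes equations in a bounded domain with wall friction, the classical bound for the attractor dimension is linear in the Grashof number $G$. We improve it by a power of $G$, in every smooth domain, whenever the slip length is at least $G^{-2/3+\varepsilon}$. For a fixed slip length the new bound is $G^{5/6}\log G$. For no-slip walls we show that a power is gained unless the dissipation concentrates in a wall layer of width about $G^{-2/3}$.
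\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the fractal dimension of the global attractor $\A$ of the system
\begin{equation}\label{0.ns}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0,
\end{equation}
in a bounded smooth domain $\Omega\subset\R^2$, with a time-independent force $f\in L^2(\Omega)$ and Navier's boundary condition
\begin{equation}\label{0.bc}
u\cdot n=0,\qquad 2\ell\,(Du\,n)\cdot\tau+u\cdot\tau=0\quad\text{on }\dO .
\end{equation}
Here $Du$ is the symmetric gradient and $\ell\ge0$ is the slip length, so that $\ell=0$ is the no-slip case. The dimensionless parameters are the Grashof number and the friction,
$$
G=\frac{|\Omega|\,\|f\|_{L^2}}{\nu^2},\qquad \alpha=\frac{|\Omega|^{1/2}}{\ell}.
$$

Two kinds of upper bounds have been known since the 1980s. On a torus, Constantin, Foias and Temam \cite{CFT} proved that
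\begin{equation}\label{0.cft}
\dim_F\A\le CG^{2/3}(1+\log G)^{1/3},
\end{equation}
and the exponent $2/3$ is optimal \cite{Liu}. Their proof rests on the enstrophy balance and on the critical Sobolev inequality of Brezis and Gallouet \cite{BG}. It is one of the applications which motivated the study of the sharp form of that inequality by Bartuccelli, Deane and Zelik \cite{BDZ}. The argument extends to closed surfaces and to the free boundary condition $\curl u=0$, see \cite{Il,Zi}.

A wall with friction produces vorticity, and the enstrophy balance is lost. What remains is the energy method, which together with the Lieb--Thirring inequality gives Temam's estimate
\begin{equation}\label{0.temam}
\dim_F\A\le CG,
\end{equation}
see \cite{Tem} for no-slip walls and Pra\v z\'ak and Zelina \cite{PZ} for slip and dynamic slip. A lower bound of order $G^{2/3}$ in a no-slip domain was found recently by Kostianko, Ilyin, Stone and Zelik \cite{KISZ}. As far as we know, the exponent in \eqref{0.temam} has not been lowered for any wall with general friction.

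Our main result lowers it for all slip lengths down to $G^{-2/3}$. Namely, for $1\le\alpha\le G^{2/3}$ and $G\ge3$,
\begin{equation}\label{0.main}
\dim_F\A\le C\min\big\{\alpha^{2/3}G^{5/6},\ \alpha^{1/6}G^{8/9}\big\}\log G,
\end{equation}
where $C$ depends only on the shape of $\Omega$; see Theorem \ref{Th.slip}. Thus the exponent is at most $5/6$ for a fixed slip length, and it is less than one as long as $\alpha\le G^{2/3-\varepsilon}$.

This range contains very small slip. Fix the force and let $\ell$ be proportional to $\nu$, as it is when the friction coefficient $\nu/\ell$ is fixed, or when $\ell$ is a mean free path. Then $\ell$ is far smaller than the Prandtl thickness $\sqrt\nu$, while $\alpha\sim G^{1/2}$ and \eqref{0.main} gives
$$
\dim_F\A\le CG^{35/36}\log G\quad\text{as }\nu\to0 .
$$

For $\ell=0$ we do \emph{not} obtain an unconditional improvement of \eqref{0.temam}. We do locate the only obstacle to one. In dimensionless variables, let $Z$ be the $L^2$-norm of $\nabla u$ over the wall layer of width $\delta$, and let $\D(\delta)$ be the maximal long-time average of $Z^2\log(e+Z)$ on $\A$. Then
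\begin{equation}\label{0.noslip}
\dim_F\A\le C\Big((G\,\D(\delta))^{1/3}+G^{2/3}\delta^{-1/2}\Big)\log G,
\end{equation}
see Theorem \ref{Th.noslip}. The total mean dissipation is at most $CG^2$. Hence the exponent can be one only if a dissipation of nearly this size takes place within a distance of about $G^{-2/3}$ from the wall. This resembles Kato's criterion \cite{Ka} for the inviscid limit.

The proofs replace the enstrophy by a convex function of the vorticity $\omega$ with linear growth. Its production at the wall is only \emph{quadratic} in $u$, so it can be estimated by the energy inequality. Its dissipation controls $\nabla\omega$ in $L^{4/3}$, which is the norm needed in the volume contraction argument of \cite{CFT}. That argument must then be carried out in the presence of the boundary values of the linearised vorticity, uniformly in $\alpha$.

Several ingredients are borrowed. Obtaining $L^{4/3}$-bounds for $\nabla\omega$ from $L^1$-type estimates goes back to Constantin \cite{C90} and Lions \cite{Li}, in three dimensions. The vorticity form of \eqref{0.bc} and the maximum principle for it are used in \cite{CMR,LLP,Ke}. Correcting the vorticity so that it vanishes on the wall is familiar from the inviscid limit, see e.g.\ \cite{MR}. The logarithmic bound for orthonormal families is due to Constantin \cite{C87}.

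Section \ref{s1} contains the preliminaries. The vorticity gradient is estimated in Section \ref{s2}, and \eqref{0.main} is proved in Section \ref{s3}. Section \ref{s4} treats the no-slip case.

\section{The Stokes operator and orthonormal families}\label{s1}
After rescaling, $\nu=1$ and $|\Omega|=1$. Let $\Pi$ be the $L^2$-projection onto the space $H$ of solenoidal fields tangent to $\dO$. We may assume that $f\in H$, $\|f\|\le G$ and $G\ge3$. Throughout,
$$
\Lambda:=\log G,\qquad\text{and either }\ 1\le\alpha\le G^{2/3}\ \text{ (slip)}\ \text{ or }\ \ell=0\ \text{ (no-slip)}.
$$
The constants $C$ and $c$ depend only on $\Omega$. The norms of $L^2(\Omega)$, $L^p(\Omega)$ and $L^2(\dO)$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_\dO$. We write $z^\perp=(-z_2,z_1)$ and $\tau=n^\perp$, and $\kappa$ is the curvature of $\dO$.

Put $d(x)=\operatorname{dist}(x,\dO)$ and $\Gamma_s=\{d<s\}$, so that $|\Gamma_s|\le Cs$. Fix $\delta_0\in(0,1/2)$ such that $d$ is smooth on $\Gamma_{2\delta_0}$. Fix also a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

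In the slip case, \eqref{0.bc} for a field $v\in H$ with $\theta=\curl v$ is equivalent to
\begin{equation}\label{1.bc}
\theta+a\,v\cdot\tau=0\ \text{ on }\dO,\qquad a:=\alpha-2\kappa,
\end{equation}
see \cite{CMR,Ke}. The Stokes operator $A=-\Pi\Delta$ is generated by the form $\|v\|_V^2=2\|Dv\|^2+\alpha\|v\|_\dO^2$ on $V=H\cap H^1$. By Korn's inequality,
$$
\|v\|_{H^1}^2+\alpha\|v\|_\dO^2\le C\|v\|_V^2,\qquad \|v\|_V^2\le C\alpha\|v\|^2_{H^1}.
$$
Integration along the normals then gives
\begin{equation}\label{1.layer}
\|v\|^2_{L^2(\Gamma_s)}\le Cs\,(\alpha^{-1}+s)\|v\|_V^2,\qquad s>0 .
\end{equation}
In the no-slip case $V=H\cap H^1_0$, $\|v\|_V=\|\nabla v\|$, and \eqref{1.layer} holds with $\alpha^{-1}=0$. In both cases the min-max principle shows that the eigenvalues of $A$ satisfy $\lambda_j\ge cj$.

We need the standard div-curl estimates for $v\in H$ and $2\le p<\infty$ (see \cite{Yu} for the dependence on $p$):
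\begin{equation}\label{1.curl}
\|v\|_{W^{1,p}}\le Cp\,(\|\curl v\|_p+\|v\|),\qquad \|v\|_{H^2}\le C(\|\curl v\|_{H^1}+\|v\|).
\end{equation}
We use the Brezis--Gallouet inequality \cite{BG} in the form
\begin{equation}\label{1.BG}
\|v\|_\infty\le CB\log^{1/2}(e+\|v\|_{H^2})\quad\text{if }\ \|v\|_{H^1}\le B,\ \ B\ge1 .
\end{equation}

For $v\in D(A)$, split $\theta=\curl v$ as $\theta=\eta+h$, where $\eta\in H^1_0$ and $h$ is harmonic. Recall that $H=\nabla^\perp H^1_0\oplus\mathcal H$, where $\mathcal H$ is the finite-dimensional space of curl-free fields in $H$. Since $\Delta v=\nabla^\perp\theta$, we have
\begin{equation}\label{1.A}
Av=-\nabla^\perp\eta-\gamma,\qquad w:=(I-\Pi)\Delta v=\nabla^\perp h-\gamma,
\end{equation}
where $\gamma=\Pi\nabla^\perp h\in\mathcal H$. It is determined by $(\gamma,e)=\int_\dO\theta\,e\cdot\tau$ for $e\in\mathcal H$. Therefore
$$
\|\nabla\eta\|\le\|Av\|,\qquad \|w\|\le\|\nabla h\|\le\|\nabla\theta\|,\qquad \|\gamma\|_{C^1}\le C\|\theta\|_\dO .
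$$
In the slip case, \eqref{1.bc} and \eqref{1.curl} give
\begin{equation}\label{1.H2}
\|v\|_{H^2}\le C(\|Av\|+\|\nabla h\|),\qquad \|\nabla h\|\le C\alpha\|v\|_{H^{1/2}(\dO)}\le C\alpha\|v\|_V .
\end{equation}
In the no-slip case, $\|v\|_{H^2}\le C\|Av\|$.

The following facts are classical, see \cite{Tem,Ke}. The equation generates a semigroup which is smooth on $V$ for $t>0$. Its attractor $\A$ is bounded in $D(A)$ and consists of complete trajectories. For a functional $\Phi$ on $\A$ we set
$$
\<\Phi\>:=\limsup_{t\to\infty}\ \sup_{u(0)\in\A}\ \frac1t\int_0^t\Phi(u(s))\,ds .
$$
This average is subadditive and obeys H\"older's inequality. Time derivatives of functionals bounded on $\A$ do not contribute to it. With $Y:=\|u\|_V$, the energy identity gives
\begin{equation}\label{1.energy}
\|u\|\le CG\ \text{ on }\A,\qquad \<Y^2\>\le CG^2 .
\end{equation}
The vorticity $\omega=\curl u$ satisfies, in $H^{-1}$,
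\begin{equation}\label{1.vort}
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega=\curl f .
\end{equation}

We measure volumes in $V$. Let $v_1,\dots,v_m\in D(A)$ be orthonormal in $V$. The trace of the linearised operator on their span is
\begin{equation}\label{1.trace}
\Tr=-T-\sum_j(N_j,Av_j),\qquad T:=\sum_j\|Av_j\|^2\ge cm^2,
\end{equation}
where $N_j=(u\cdot\nabla)v_j+(v_j\cdot\nabla)u$. The volume contraction theorem (see \cite[Chapters V, VI]{Tem} and \cite{CI}) has the following consequence. If $\Tr\le-T/2+\Phi(u)$ for all $u\in\A$ and all such families, with $\Phi\ge0$, then
\begin{equation}\label{1.dim}
\dim_F\A\le C\big(1+\<\Phi\>^{1/2}\big).
\end{equation}
This bounds the dimension in $V$, and hence also in $H$.

We denote by $\theta_j,\eta_j,h_j,\gamma_j,w_j$ the objects associated with $v_j$. For a family $\varphi_j$ we write $\rho_\varphi(x)=\sum_j|\varphi_j(x)|^2$.

\begin{lemma}\label{Lem.rho}
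Let $L:=\log(G+T)$. Then
$$
\|\rho_v\|_\infty\le CL,\qquad \|\rho_\theta\|^2\le C\sum_j\|v_j\|_{H^2}^2 .
$$
\end{lemma}
\begin{proof}
Let $v=\sum c_jv_j$ with $\sum c_j^2=1$. Then $\|v\|_{H^1}\le C$ and $\|v\|_{H^2}\le C(T^{1/2}+G)$, so $|v(x)|^2\le CL$ by \eqref{1.BG}. Maximising each component of $v(x)$ over $(c_j)$ gives the first bound.

The second bound is the Lieb--Thirring inequality for suborthonormal families \cite{GMT}. It states that if $\|\sum c_j\varphi_j\|^2\le\sum c_j^2$ for all $(c_j)$, then $\|\rho_\varphi\|^2\le C\sum\|\varphi_j\|^2_{H^1}$. It applies to a fixed multiple of $(\theta_j)$.
\end{proof}

\section{Vorticity production at the wall}\label{s2}
Let $\beta$ be the even convex function with $\beta(0)=\beta'(0)=0$ and
$$
\beta''(s)=\frac1{G+|s|}\ \text{ for }|s|\le G^{51},\qquad \beta''(s)=0\ \text{ otherwise}.
$$
Then $|\beta'|\le C\Lambda$, $\beta(s)\le C\Lambda|s|$ and $\beta''\le 1/G$. The first lemma converts the dissipation of this function into a bound for the gradient.

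\begin{lemma}\label{Lem.43}
Let $0\le\phi\le1$, $\<\|\zeta\|^2\>\le CG^2$ and $\<\|\phi\nabla\zeta\|^2\>\le CG^{50}$. Then
$$
\big\<\|\phi\nabla\zeta\|_{4/3}^{4/3}\big\>\le CG^{2/3}\Big\<\int_\Omega\phi^2\beta''(\zeta)|\nabla\zeta|^2\Big\>^{2/3}+C .
$$
\end{lemma}
\begin{proof}
Apply H\"older's inequality separately on $\{|\zeta|\le G^{51}\}$ and on its complement, whose measure is at most $G^{-102}\|\zeta\|^2$. This gives
$$
\int|\phi\nabla\zeta|^{4/3}\le\Big(\int\phi^2\beta''|\nabla\zeta|^2\Big)^{2/3}\Big(\int(G+|\zeta|)^2\Big)^{1/3}+\|\phi\nabla\zeta\|^{4/3}\big(G^{-102}\|\zeta\|^2\big)^{1/3}.
$$
It remains to average in time and use H\"older's inequality again.
\end{proof}

In the rest of this section we consider the slip case. We let $\delta_0G^{-3}\le\delta\le\delta_0/\alpha$ and put $Z:=\|\nabla u\|_{L^2(\Gamma_\delta)}$.

\begin{lemma}\label{Lem.poly}
On the attractor, $\|u\|_{H^2}\le CG^{21}$. Moreover,
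\begin{equation}\label{2.Z}
\<Z^2\>\le C\min\{G^2,\ \alpha^6\delta\,G^2\Lambda^3\}.
\end{equation}
\end{lemma}
\begin{proof}
The following quantities are finite:
$$
U=\sup_\A\|u\|_\infty,\qquad M=G+\sup_\A\|u\|_V,\qquad R=1+\sup_\A\|u\|_{H^2}.
$$

We first bound $R$ by $M$. We have $\|(u\cdot\nabla)u\|\le CM^{3/2}R^{1/2}$. Testing the equation with $\partial_tu$ therefore gives $\int_{t-1}^t\|\partial_tu\|^2\le CM^3R$. Differentiating it in time and using Ladyzhenskaya's inequality gives $\frac d{dt}\|\partial_tu\|^2\le CM^2\|\partial_tu\|^2$. On intervals of length $M^{-2}$ these two estimates yield $\|\partial_tu\|^2\le CM^5R$. The equation and \eqref{1.H2} now give $R\le CM^{5/2}R^{1/2}$, that is, $R\le CM^5$.

Next, let $k=\|a\|_\infty U\le C\alpha U$ and $\omega_1=\operatorname{sgn}\omega\,(|\omega|-k)_+$. By \eqref{1.bc}, $\omega_1\in H^1_0$. Testing \eqref{1.vort} with it, we get $\frac d{dt}\|\omega_1\|^2+\|\nabla\omega_1\|^2\le G^2$. Thus
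\begin{equation}\label{2.om}
|\omega-\omega_1|\le k,\qquad \|\omega_1\|\le CG,\qquad \<\|\nabla\omega_1\|^2\>\le G^2 .
\end{equation}
Let $u_1=\nabla^\perp\psi_1$, where $\Delta\psi_1=\omega_1$ and $\psi_1|_\dO=0$. By \eqref{1.BG}, $\|u_1\|_\infty\le CG\log^{1/2}(e+R)$. By \eqref{1.curl} and \eqref{1.energy},
$$
\|u-u_1\|_\infty\le C\|u-u_1\|^{1/3}\|u-u_1\|_{W^{1,4}}^{2/3}\le CG^{1/3}(\alpha U+G)^{2/3}.
$$
Adding these bounds, we find $U\le C\alpha^2G\log^{1/2}(e+R)$. Consequently,
$$
M\le C\alpha^{1/2}(k+G)\le CG^4\log^{1/2}(e+R).
$$
Together with $R\le CM^5$ this gives $R\le CG^{21}$, and then $k\le C\alpha^3G\Lambda^{1/2}$.

Finally, take $p=2\Lambda$, so that $\delta^{-1/p}\le C$. By H\"older's inequality, \eqref{1.curl} and the Sobolev inequality $\|\omega_1\|_p\le Cp^{1/2}\|\nabla\omega_1\|$,
$$
Z\le C\delta^{1/2-1/p}\|u\|_{W^{1,p}}\le C\delta^{1/2}\Lambda\big(k+G+\Lambda^{1/2}\|\nabla\omega_1\|\big).
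$$
Now \eqref{2.om} gives the second bound in \eqref{2.Z}. The first one is \eqref{1.energy}.
\end{proof}

We can now estimate the vorticity gradient up to the boundary.

\begin{proposition}\label{Prop.X}
Let $X:=\|\nabla\omega\|_{4/3}^{4/3}$. Then
\begin{equation}\label{2.X}
\<X\>\le C\Lambda^{4/3}\min\{\alpha^{4/3}G^{5/3},\ \alpha^{1/3}G^{16/9}\}.
\end{equation}
\end{proposition}
\begin{proof}
Let $b_0$ be an extension of $a\tau$ with $\|b_0\|_{C^2}\le C\alpha$, and put
$$
b=\chi(d/\delta)\,b_0,\qquad \xi=\omega+b\cdot u .
$$
Then $|\nabla^ib|\le C\alpha\delta^{-i}$ for $i\le2$. By \eqref{1.bc}, $\xi\in H^1_0$, and
\begin{gather*}
\partial_t\xi+u\cdot\nabla\xi-\Delta\xi=\curl f+\mathcal R,\\
\mathcal R=b\cdot(f-\nabla p)+\big((u\cdot\nabla)b\big)\cdot u-2\nabla b:\nabla u-\Delta b\cdot u .
\end{gather*}
Test this equation with $\beta'(\xi)$. The force contributes at most $\frac12\int\beta''(|\nabla\xi|^2+|f|^2)$, so
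\begin{equation}\label{2.ent}
\Big\<\int\beta''(\xi)|\nabla\xi|^2\Big\>\le G+C\Lambda\<\|\mathcal R\|_1\>.
\end{equation}

We estimate the terms of $\mathcal R$, all of which are supported in $\Gamma_\delta$. Since $\alpha\delta\le1$, \eqref{1.layer} gives
\begin{equation}\label{2.u}
\|u\|_{L^2(\Gamma_\delta)}\le C(\delta/\alpha)^{1/2}Y .
\end{equation}
For the linear terms, the Cauchy--Schwarz inequality yields
\begin{align*}
\|b\cdot f\|_1+\|\nabla b:\nabla u\|_1+\|\Delta b\cdot u\|_1&\le C\big(\alpha\delta^{1/2}G+\alpha\delta^{-1/2}Y+\alpha^{1/2}\delta^{-1}Y\big)\\
&\le C\alpha^{1/2}\delta^{-1}(G+Y).
\end{align*}
For the transport term, we have $|(u\cdot\nabla)b|\le C\alpha(\delta^{-1}|u\cdot\nabla d|+|u|)$. The normal velocity $u\cdot\nabla d$ vanishes on $\dO$, so $\|u\cdot\nabla d\|_{L^2(\Gamma_\delta)}\le C\delta Z$. Hence
$$
\big\|\big((u\cdot\nabla)b\big)\cdot u\big\|_1\le C(\alpha\delta)^{1/2}YZ+C\delta Y^2 .
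$$

For the pressure, write $\nabla p=(I-\Pi)\Delta u+\nabla q$. By \eqref{1.A} and \eqref{1.H2}, the first part has $L^2$-norm at most $C\alpha Y$. It contributes at most $C\alpha^2\delta^{1/2}Y\le C\alpha^{1/2}\delta^{-1}Y$. The second part solves
$$
-\Delta q=\partial_iu_l\,\partial_lu_i\ \text{ in }\Omega,\qquad \partial_nq=\kappa|u|^2\ \text{ on }\dO,
$$
and these data have $L^1$-norms at most $CY^2$. The Neumann function of a smooth domain satisfies $|\nabla_x\mathcal N(x,y)|\le C|x-y|^{-1}$, and
$$
\sup_y\int_{\Gamma_\delta}\frac{dx}{|x-y|}\le C\delta\log\frac1\delta\le C\delta\Lambda .
$$
Therefore $\|b\cdot\nabla q\|_1\le C\alpha\delta\Lambda Y^2$. Collecting these estimates and using \eqref{1.energy}, we obtain
\begin{equation}\label{2.F}
\<\|\mathcal R\|_1\>\le CF,\qquad F:=\alpha^{1/2}\delta^{-1}G+\alpha\delta\Lambda G^2+(\alpha\delta)^{1/2}G\<Z^2\>^{1/2}.
\end{equation}

By \eqref{2.u} we have $\|\xi\|\le CY$, and by Lemma \ref{Lem.poly} we have $\|\nabla\xi\|\le CG^{25}$. Thus Lemma \ref{Lem.43} applies with $\zeta=\xi$ and $\phi=1$. Moreover, $\|\nabla(b\cdot u)\|^2\le C\alpha\delta^{-1}Y^2$ by \eqref{2.u}, so
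$$
\|\nabla(b\cdot u)\|_{4/3}^{4/3}\le C\delta^{-1/3}\alpha^{2/3}Y^{4/3}.
$$
Together with \eqref{2.ent} and \eqref{2.F}, this gives
$$
\<X\>\le C(G\Lambda F)^{2/3}+C\delta^{-1/3}\alpha^{2/3}G^{4/3}.
$$

It remains to choose $\delta$. For $\delta=\delta_0G^{-2/3}$, the first bound in \eqref{2.Z} and $\alpha\le G^{2/3}$ give $F\le C\alpha^{1/2}G^{5/3}\Lambda$. The last term above is then $C\alpha^{2/3}G^{14/9}\le C\alpha^{1/3}G^{16/9}$. For $\delta=\delta_0\alpha^{-3/2}G^{-1/2}\Lambda^{-1}$, the second bound in \eqref{2.Z} gives $F\le C\alpha^2G^{3/2}\Lambda$, and the last term is $C\alpha^{7/6}G^{3/2}\Lambda^{1/3}$. Both choices lie in the allowed range of $\delta$, and together they prove \eqref{2.X}.
\end{proof}

\section{Volume contraction in the slip case}\label{s3}
The new terms in the trace come from the harmonic functions $h_j$, which carry the boundary values of $\theta_j$. We begin with their densities.

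\begin{lemma}\label{Lem.h}
Let $E:=T+\alpha^3L^2$. Then
\begin{equation}\label{3.h}
\rho_h+d^2\rho_{\nabla h}\le CL\min\{\alpha^2,\alpha/d\},\qquad \|\rho_\eta\|^2\le CE .
\end{equation}
\end{lemma}
\begin{proof}
On $\dO$ we have $\rho_h=a^2\rho_v\le C\alpha^2L$. Since $\rho_h$ is subharmonic, this bound holds in $\Omega$.

The Poisson kernel satisfies $\|P(x,\cdot)\|^2_\dO\le C/d(x)$, and $\|\theta\|_\dO^2\le C\alpha\|v\|_V^2$. So the linear functional $v\mapsto h(x)$ has squared norm at most $C\alpha/d(x)$ with respect to $\|\cdot\|_V$. Bessel's inequality gives $\rho_h\le C\alpha/d$.

The bound for $\rho_{\nabla h}$ follows by summing the interior estimates $|\nabla h_j(x)|^2\le Cd^{-4}\int_{B(x,d/2)}h_j^2$.

Let $S=\sum\|v_j\|_{H^2}^2$. By interpolation and the trace theorem, $\|v\|^2_{H^{1/2}(\dO)}\le C\|v\|_\dO^{4/3}\|v\|_{H^2}^{2/3}$. Also $\sum\|v_j\|_\dO^2\le CL$ by Lemma \ref{Lem.rho}. Hence \eqref{1.H2} gives
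$$
S\le CT+C\alpha^2L^{2/3}S^{1/3},
$$
so that $S\le CE$ and $\|\rho_\theta\|^2\le CE$. The pointwise bound gives $\|\rho_h\|^2\le C\alpha^3L^2$. Since $\rho_\eta\le2\rho_\theta+2\rho_h$, the lemma follows.
\end{proof}

\begin{proposition}\label{Prop.tr}
For every $u\in\A$ and every orthonormal family,
\begin{equation}\label{3.tr}
\Tr\le-\frac T2+C\big(\Lambda^{2/3}X+\Lambda^{3/4}\alpha^{3/4}Y^{3/2}+\Lambda^2\alpha^3\big).
\end{equation}
\end{proposition}
\begin{proof}
We have $\curl N_j=u\cdot\nabla\theta_j+v_j\cdot\nabla\omega$ and $\int\eta_j\,u\cdot\nabla\eta_j=0$. Since $\eta_j$ vanishes on $\dO$, \eqref{1.A} gives $\sum_j(N_j,Av_j)=I_1+I_2+I_3$, where
$$
I_1=\sum_j\int\eta_j\,v_j\cdot\nabla\omega,\qquad I_2=\sum_j\int\eta_j\,u\cdot\nabla h_j,\qquad I_3=-\sum_j(N_j,\gamma_j).
$$
By Lemmas \ref{Lem.rho} and \ref{Lem.h},
$$
|I_1|\le\|\rho_v\|_\infty^{1/2}\|\rho_\eta\|^{1/2}\|\nabla\omega\|_{4/3}\le CL^{1/2}E^{1/4}X^{3/4}.
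$$

Next, $|I_2|\le\int|u|\rho_\eta^{1/2}\rho_{\nabla h}^{1/2}$. We split this integral at the distance $r:=E^{-1/3}\le1/\alpha$ from the wall. On $\Gamma_r$ we use \eqref{3.h}, \eqref{1.layer} and Hardy's inequality $\int\rho_\eta d^{-2}\le CT$:
$$
\int_{\Gamma_r}|u|\rho_\eta^{1/2}\rho_{\nabla h}^{1/2}\le C\alpha L^{1/2}\|u\|_{L^2(\Gamma_r)}T^{1/2}\le CL^{1/2}\alpha^{1/2}Y\,r^{1/2}E^{1/2}.
$$
On a layer $\{s\le d<2s\}$, the same two bounds \eqref{3.h} and \eqref{1.layer} give
\begin{align*}
\big\||u|\rho_{\nabla h}^{1/2}\big\|_{L^{4/3}}&\le Cs^{3/4}(\alpha^{-1}+s)^{1/2}Y\cdot L^{1/2}s^{-1}\min\{\alpha,(\alpha/s)^{1/2}\}\\
&\le CL^{1/2}\alpha^{1/2}Ys^{-1/4}.
\end{align*}
Sum over $s=r,2r,4r,\dots$ and use $\|\rho_\eta^{1/2}\|_4\le CE^{1/4}$. The part of the integral outside $\Gamma_r$ is then at most $CL^{1/2}\alpha^{1/2}Yr^{-1/4}E^{1/4}$. By the choice of $r$,
$$
|I_2|\le CL^{1/2}\alpha^{1/2}YE^{1/3}.
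$$

Finally, $u$ and $v_j$ are tangent to $\dO$, so $(N_j,\gamma_j)=-\int(u\otimes v_j+v_j\otimes u):\nabla\gamma_j$. Since $\sum\|\gamma_j\|_{C^1}^2\le C\sum\|\theta_j\|_\dO^2\le C\alpha^2L$, we get
$$
|I_3|\le C\alpha LY\le CL^{1/2}\alpha^{1/2}YE^{1/3}.
$$

Young's inequality now gives
$$
\Tr\le-\tfrac34T+C\big(L^{2/3}X+L^{3/4}\alpha^{3/4}Y^{3/2}+L^2\alpha^3\big).
$$
By Lemma \ref{Lem.poly}, the last term is at most $CG^{40}L^2$. It is therefore below $T/4$ when $T\ge C'G^{80}$ with $C'$ large. For the remaining values of $T$ we have $L\le C\Lambda$. This proves \eqref{3.tr}.
\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{Th.slip}
Let $\Omega\subset\R^2$ be a bounded smooth domain, and let $f\in L^2(\Omega)$, $G\ge3$ and $1\le\alpha\le G^{2/3}$. Then the global attractor of \eqref{0.ns}, \eqref{0.bc} satisfies
$$
\dim_F\A\le C\min\big\{\alpha^{2/3}G^{5/6},\ \alpha^{1/6}G^{8/9}\big\}\log G,
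$$
where $C$ depends only on the shape of $\Omega$.
\end{theorem}
\begin{proof}
By \eqref{1.dim}, \eqref{3.tr} and \eqref{1.energy},
$$
(\dim_F\A)^2\le C\big(\Lambda^{2/3}\<X\>+\Lambda^{3/4}\alpha^{3/4}G^{3/2}+\Lambda^2\alpha^3\big).
$$
For $1\le\alpha\le G^{2/3}$, both $\alpha^{3/4}G^{3/2}$ and $\alpha^3$ are bounded by $\min\{\alpha^{4/3}G^{5/3},\alpha^{1/3}G^{16/9}\}$. It remains to insert \eqref{2.X}.
\end{proof}

\begin{remark}
For a fixed $\alpha\in(0,1)$, all the estimates hold with $\alpha$ replaced by $1$, and with constants depending on $\alpha$ through Korn's inequality. So $\dim_F\A\le C_{\Omega,\alpha}G^{5/6}\log G$ for every fixed positive slip length and $G\ge3$. We do not know whether the exponents $5/6$ and $8/9$ are optimal.
\end{remark}

\section{The no-slip case}\label{s4}
Now let $\ell=0$ and $G^{-2/3}\le\delta\le\delta_0$. The corrected vorticity $\xi$ is no longer available, and we cut off the wall layer instead. Put
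$$
\phi=1-\chi(d/\delta),\qquad Z=\|\nabla u\|_{L^2(\Gamma_\delta)},\qquad \D=\D(\delta):=\<Z^2\log(e+Z)\>.
$$
Hardy's inequality along the normals gives $\|u/d\|_{L^2(\Gamma_\delta)}\le CZ$.

\begin{lemma}\label{Lem.B}
Let $B:=\|\nabla(\phi\omega)\|_{4/3}^{4/3}+\delta^{-1}Y^{4/3}$. Then
$$
\<B^{3/2}\>\le CG^6,\qquad \<B\>\le C\Lambda^{2/3}\big((G\D)^{2/3}+G^{4/3}\delta^{-1}\big).
$$
\end{lemma}
\begin{proof}
Let $\Psi(s)$ be either $s^2/2$ or $\beta(s)$. Testing \eqref{1.vort} with $\phi^2\Psi'(\omega)$ gives
\begin{multline}\label{4.id}
\frac d{dt}\int\phi^2\Psi(\omega)+\int\phi^2\Psi''(\omega)|\nabla\omega|^2\\
=\int\Psi(\omega)\big(u\cdot\nabla\phi^2+\Delta\phi^2\big)-\big(f,\nabla^\perp(\phi^2\Psi'(\omega))\big).
\end{multline}

First take $\Psi=s^2/2$. By \eqref{1.energy} and the embedding $W^{1,1}_0\subset L^2$, the cubic term is at most
$$
C\delta^{-1}\|u\|\,\|\phi\omega^2\|\le C\delta^{-1}G\,\|\nabla(\phi\omega^2)\|_1\le C\delta^{-1}G\big(Y\|\phi\nabla\omega\|+\delta^{-1}Y^2\big).
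$$
The other terms are at most $C\delta^{-2}Y^2+CG(\|\phi\nabla\omega\|+\delta^{-1}Y)$. Hence
$$
\<\|\phi\nabla\omega\|^2\>\le C\delta^{-2}G^4\le CG^6 .
$$
This proves the first assertion and allows us to use Lemma \ref{Lem.43} with $\zeta=\omega$.

Now take $\Psi=\beta$. The right-hand side of \eqref{4.id} is at most
$$
C\Lambda\big(Z^2+\delta^{-3/2}Z+\delta^{-1/2}G\big)+\frac G2+\frac12\int\phi^2\beta''(\omega)|\nabla\omega|^2 .
$$
Thus Lemma \ref{Lem.43} gives
$$
\big\<\|\phi\nabla\omega\|_{4/3}^{4/3}\big\>\le C(G\Lambda)^{2/3}\big(\D+\delta^{-3}+\delta^{-1/2}G\big)^{2/3}.
$$
For $G^{-2/3}\le\delta\le1$ we have $G^{2/3}\delta^{-2}+G^{4/3}\delta^{-1/3}\le2G^{4/3}\delta^{-1}$. Since also $\|\omega\nabla\phi\|_{4/3}^{4/3}\le C\delta^{-1}Y^{4/3}$, the second assertion follows.
\end{proof}

The next lemma replaces Lemma \ref{Lem.h}. It says that the pressure gradients $w_j$ from \eqref{1.A} are collectively small away from the wall.

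\begin{lemma}\label{Lem.w}
For every $s>0$,
$$
\int_\Omega d^2\rho_{\nabla w}\le CT,\qquad \int_{\{d\ge s\}}\rho_{\nabla w}\le CT^{1/2}s^{-7/2}.
$$
\end{lemma}
\begin{proof}
The components of $w_j$ are harmonic, so $\|d\nabla w_j\|\le C\|w_j\|\le C\|Av_j\|$. This is the first bound.

For the second, let $g_j=\theta_j|_\dO$. By \eqref{1.A}, $\nabla w_j=Kg_j$, where the kernel of $K$ is built from $\nabla_x^2P$ and a bounded finite-rank kernel. It is therefore at most $C|x-y|^{-3}$. Regard $K$ as an operator from $L^2(\dO)$ to $L^2(\{d\ge s\})$. Schur's test and direct integration give
$$
\|K\|^2\le Cs^{-3},\qquad \|K\|_{HS}^2\le Cs^{-4}.
$$
If $sT<1$, the first of these and $\sum\|g_j\|_\dO^2\le CT$ give the claim.

Otherwise let $l=\delta_0(sT)^{-1/2}$. Write $g_j=g_j'+g_j''$, where $g_j'$ is the mean of $\theta_j$ over the inner normal segment of length $l$. The map $\theta\mapsto g'$ from $L^2(\Omega)$ to $L^2(\dO)$ has squared norm at most $C/l$, and $\|g_j''\|^2_\dO\le Cl\|\nabla\theta_j\|^2$. In the no-slip case the $\theta_j$ are orthonormal in $L^2(\Omega)$. Hence
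$$
\sum_j\|Kg_j\|^2\le Cl^{-1}\|K\|_{HS}^2+Cl\,\|K\|^2T\le CT^{1/2}s^{-7/2}.\qedhere
$$
\end{proof}

\begin{theorem}\label{Th.noslip}
Let $\Omega\subset\R^2$ be a bounded smooth domain with the no-slip condition, and let $G\ge3$. Then, for every $\delta\in(0,\delta_0]$,
$$
\dim_F\A\le C\Big((G\,\D(\delta))^{1/3}+G^{2/3}\delta^{-1/2}\Big)\log G,
$$
where $C$ depends only on the shape of $\Omega$.
\end{theorem}
\begin{proof}
If $\delta<G^{-2/3}$ or $\D>G^2$, the claim follows from \eqref{0.temam}. So assume that neither holds.

Since $Av_j=-\nabla^\perp\theta_j+w_j$ and $N_j\in H^1_0$, integration by parts gives
\begin{multline*}
(N_j,Av_j)=\int\theta_j\,v_j\cdot\nabla(\phi\omega)-\int(1-\phi)\,\omega\,v_j\cdot\nabla\theta_j\\
-\int(u\otimes v_j+v_j\otimes u):\nabla w_j .
\end{multline*}
Here $u\otimes v_j\in H^1_0$ and $d\nabla w_j\in L^2$, so the last integral converges by Hardy's inequality.

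We sum over $j$ and use Lemma \ref{Lem.rho} with $\sum\|v_j\|_{H^2}^2\le CT$. The first two sums are at most $CL^{1/2}T^{1/4}B^{3/4}$ and $CL^{1/2}T^{1/2}Z$. The third is at most $CL^{1/2}\int|u|\rho_{\nabla w}^{1/2}$. By Lemma \ref{Lem.w} and \eqref{1.layer},
\begin{align*}
\int|u|\rho_{\nabla w}^{1/2}&\le C\|u/d\|_{L^2(\Gamma_\delta)}T^{1/2}+C\sum_{s=\delta,2\delta,4\delta,\dots}\|u\|_{L^2(\Gamma_{2s})}T^{1/4}s^{-7/4}\\
&\le CZT^{1/2}+C\delta^{-3/4}YT^{1/4}.
\end{align*}
Therefore
$$
\Tr\le-T+CL^{1/2}\big(T^{1/2}Z+T^{1/4}B^{3/4}\big).
$$
Put $Q=Z^2+B$. If the last term exceeds $T/2$, then $T\le CLQ$, and so $L\le C\log(G+Q)$. In either case Young's inequality gives
$$
\Tr\le-\frac T2+CQ\log(G+Q)\le-\frac T2+CZ^2\log(G+Z^2)+CB\log(G+B).
$$
Distinguishing the cases $B\le G^{24}$ and $B>G^{24}$, we see that
$$
B\log(G+B)\le C(\Lambda B+G^{-6}B^{3/2}).
$$
Thus \eqref{1.dim} and Lemma \ref{Lem.B} yield
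$$
(\dim_F\A)^2\le C\Lambda^2\big(\D+(G\D)^{2/3}+G^{4/3}\delta^{-1}\big).
$$
Since $\D\le G^2$, we have $\D\le(G\D)^{2/3}$, and the theorem is proved.
\end{proof}

\begin{remark}
Let $0<\varepsilon<1/5$, and suppose that in a fixed no-slip domain $\dim_F\A\ge G^{1-\varepsilon}$ along a sequence of forces with $G\to\infty$. Taking $\delta=G^{-2/3+3\varepsilon}$ in Theorem \ref{Th.noslip}, we find that for large $G$
$$
\D\big(G^{-2/3+3\varepsilon}\big)\ge c\,G^{2-3\varepsilon}(\log G)^{-3}.
$$
The length $G^{-2/3}$ is thus critical in both theorems. It is the width at which a wall layer carrying the whole dissipation $G^2$ has local Reynolds number of order one. Whether such layers occur on the attractor in a fixed smooth domain is left open.
\end{remark}

\end{document}
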